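\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\eff}{\mathrm{eff}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sst}{\mathrm{ss}}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
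\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Bethe algebras in quantum K-theory]{Bethe algebras and crepant transformations\\ in quantum K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $G$ a connected reductive group with free fundamental group and $X$ any representation with a generic polarization, we compute the K-theoretic gauged potential of $X \qu G$ on a curve of any genus and at any level. It is the partition function of a Frobenius algebra supported on the bounded solutions of the Bethe equations. This gives a presentation of the quasimap quantum K-theory at every level, and shows that the potential is an algebraic function. As an application, we prove that the potential is invariant under crepant variation of free quotients, across walls with arbitrary stabilizers. At a critical level it is also invariant under certain wall-crossings that are not crepant. For toric stacks we determine exactly which wall-crossings preserve it.
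\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to compute the K-theoretic gauged Gromov-Witten invariants of quotients of vector spaces, and to determine how they depend on the level and on the polarization. Gonz\'alez-Woodward \cite{GW} studied the quantum K-theory of Givental \cite{Giv} and Lee \cite{Lee} for a geometric invariant theory (git) quotient $X \qu G$. They compared it, through a quantum Kirwan map, with a \emph{gauged potential} counting maps from a fixed curve to the stack $X/G$. In the toric case they found a presentation. They also showed that a symmetrized genus zero potential is unchanged, almost everywhere in the quantum parameter, by a simple wall-crossing whose weights are invariant under change of sign. Their paper ends by asking how the relations for a non-abelian quotient depend on the level structure of Ruan-Zhang \cite{RZ}. We treat both the level and the wall-crossing problems for the gauged theory of a representation.

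Let $G$ be a connected complex reductive group with $\pi_1(G)$ free. Let $T$ be a maximal torus, of rank $r\ge1$, with cocharacter lattice $N$, character lattice $M$ and Weyl group $W$. We write $\alpha$ for roots and $2\rho$ for the sum of the positive roots. Let $X$ be a representation of $G \times \Gamma$, where $\Gamma$ is an auxiliary torus, and assume that the weights of $T \times \Gamma$ lie in an open half-space. One may always take for $\Gamma$ the group of scalars. If the weights of $T$ lie in an open half-space, as in \cite{GW}, one may take $\Gamma$ trivial. Write the weights as
\[ X_j = a_j x^{\mu_j}, \qquad j = 1,\ldots,k, \]
where $x\in T$, $\mu_j \in M$ and $a_j$ is a character of $\Gamma$. Let $\kk = \C(\Gamma)$.

For $I \subset \{1,\ldots,k\}$ let $\Cone(I)$ be the cone generated by the $\mu_j$ with $j \in I$. We say that $I$ \emph{spans} if these weights span $M_\R$. A polarization $\theta \in M^W$ is \emph{generic} if it lies in some $\Cone(I)$, and every such $I$ spans. In other words, $T$ acts with finite stabilizers on its non-empty semistable locus. Then $X \qu G$ is a smooth Deligne-Mumford stack. The polarization lies in the interior of a closed chamber $\fc \subset M^W_\R$. Let $\Lambda$ be the Novikov ring of series $\sum_{d \in \pi_1(G)} c_d q^d$, $c_d\in\kk$, supported in a translate of the dual cone $\fc^\vee$.

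Let $C$ be a smooth projective curve of genus $g$, and let $Q_d$ be the moduli stack of \emph{quasimaps} of degree $d$, that is, of generically semistable maps $C \to X/G$. A \emph{level structure} $\cL$ is a line bundle of determinantal type on $\Bun_G(C)$, see Definition \ref{leveldef}. Its \emph{level} $h$ is an invariant integral symmetric form on $N$, which may be indefinite or zero. A class $U$ in the representation ring $R(G)$ defines a class on $Q_d$ by evaluation at a fixed point of $C$. The \emph{gauged potential} is
\[ \tau_g^\theta(U) = \sum_{d \in \pi_1(G)} q^d \, \chi\big(Q_d, \cO^\vir \otimes \cL \otimes U\big) \in \Lambda , \]
where the Euler characteristics are $\Gamma$-equivariant.

Put $\kappa = h + \sum_{\alpha > 0} \alpha \otimes \alpha$, viewed also as a map $N \to M$. The \emph{Bethe equations} for a point $x \in T$ with all $X_j \neq 1$ are
\begin{equation} \label{bethe}
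(-1)^{2\rho(d)} \, x^{\kappa(d)} \prod_{j=1}^k (1 - X_j^{-1})^{\mu_j(d)} = q^d, \qquad d \in N .
\end{equation}
Here $q^d$ depends only on the class of $d$ in $\pi_1(G)$. Define
\begin{equation} \label{handle}
H(x) = \frac{\prod_j (1 - X_j^{-1})}{\prod_\alpha (1 - x^\alpha)} \, \Jac(x), \qquad
\Jac(x) = \det\Big( \kappa + \sum_j \frac{\mu_j \otimes \mu_j}{X_j - 1} \Big),
\end{equation}
the determinant being taken in a basis of $N$. Let $K_\theta \supset \Lambda$ be the completion of the field $\kk(q)$ for the valuation $v(\sum c_d q^d) = \min \{ \theta(d) : c_d \neq 0 \}$. A solution over $\overline{K}_\theta$ is \emph{bounded} if $v(x^m) = 0$ for all $m \in M$, \emph{simple} if $\Jac(x) \neq 0$, and \emph{regular} if $x^\alpha\neq1$ for all roots. Our first result computes the potential.

\begin{theorem}[Bethe formula] \label{main}
Let $\theta$ be generic and let the level be arbitrary. There are finitely many bounded solutions of \eqref{bethe}, and they are isolated. The Grothendieck residues at these solutions define a commutative Frobenius algebra $(\cA,\int)$, which is a quotient of $R(G) \otimes \Lambda$ and is finite projective over $\Lambda$. For every genus $g$ and every $U \in R(G)$,
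\[ \tau_g^\theta(U) = \int U e^g , \]
where $e \in \cA$ is the handle element. If the bounded solutions are simple, then
\begin{equation} \label{sum}
\tau_g^\theta(U) = \sum_{x} U(x) \, H(x)^{g-1},
\end{equation}
summed over the Weyl orbits of regular bounded solutions.
\end{theorem}

The algebra $\cA$ is constructed in Section \ref{sec:bethe}. No positivity is required of $X$ or of the level, and $X \qu G$ may be an orbifold without isolated torus fixed points. For a torus at level zero, \eqref{bethe} are the K-theoretic Batyrev relations of \cite{GW}.

The \emph{quasimap quantum K-theory} is the quotient of $R(G) \otimes \Lambda$ by the kernel of the pairing $\tau_0^\theta(UU')$. For $\lambda \in N_\R$ let $I_\lambda = \{ j : \mu_j(\lambda) = 0 \}$, and define the \emph{effective level}
\[ \kappa_\eff(\lambda) = \kappa(\lambda,\lambda) - \sum_{\mu_j(\lambda) > 0} \mu_j(\lambda)^2 . \]
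This function is continuously differentiable. Half of its derivative is
\[ \partial\kappa_\eff(\lambda) = \kappa(\lambda) - \sum_{\mu_j(\lambda) > 0} \mu_j(\lambda) \mu_j \in M_\R. \]

\begin{corollary} \label{cor}
Let $\theta$ be generic.
\begin{enumerate}
\item The quasimap quantum K-theory at level $h$ is $\cA$.
\item Every series $\tau_g^\theta(U)$ is algebraic over $\kk(q)$.
\item These series are rational if $\theta - \partial\kappa_\eff(\lambda) \notin \Cone(I_\lambda)$ for all $\lambda \neq 0$.
\item If $\kappa - \sum_j \mu_j \otimes \mu_j$ is positive definite, then all solutions are simple and $\cA \otimes K_\theta$ is semisimple.
\end{enumerate}
\end{corollary}

\begin{example}[Symmetric products]
Let $G = \C^\times$ act on $X = \C$ with weight one, so that $Q_d = \Sym^d C$. The equation $x^h(1 - x^{-1}) = q$ has one bounded solution, and $H = h(1 - x^{-1}) + x^{-1}$. For $h = 0$ we recover $\sum_d q^d \chi(\Sym^d C,\cO) = (1-q)^{g-1}$. For $h = 2$ there is also an unbounded solution, and the potential is irrational:
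\[ \tau_0^\theta(1) = \sum_{d\ge0} q^d \chi(\P^d,\cO(-2d)) = \frac12 \Big( 1 + \frac{1}{\sqrt{1+4q}} \Big). \]
\end{example}

\begin{example}[Grassmannians]
Let $G = GL(r)$ and $X = \Hom(\C^n,\C^r)$, and let $h$ be $l$ times the standard form. The Bethe equations are
\[ (-1)^{r-1} x_i^{r+l} (1 - x_i^{-1})^n = q \, x_1 \cdots x_r, \qquad i = 1,\ldots,r . \]
For $0 \le l \le n - r$ the criterion of Corollary \ref{cor}(3) holds and all solutions are bounded. For other $l$ the theorem applies once the unbounded solutions are discarded.
\end{example}

We turn to wall-crossing. Let $\theta_\pm$ be generic, with chambers $\fc_\pm$, and let $\theta_0 \in \fc_+ \cap \fc_-$ be a character. We say that the potentials $\tau_g^{\theta_\pm}(U)$ \emph{agree} if, for each integer $i$, the sums of their terms with $\theta_0(d) = i$ are Laurent expansions of the same rational function. For $y \in T$ let $I(y) = \{ j : X_j(y) = 1 \}$. A vector $\lambda \in N_\R$ is a \emph{wall cocharacter} of $X$ if $\theta_0 \in \Cone(I_\lambda)$. It is a wall cocharacter of the fixed subspace $X^y$ if $\theta_0 \in \Cone(I_\lambda \cap I(y))$.

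\begin{theorem}[Wall-crossing] \label{wall}
The potentials $\tau_g^{\theta_\pm}(U)$ agree, for all $g$ and $U$, under either of the following conditions.
\begin{enumerate}
\item[(B)] {\rm (Balanced)} The effective level $\kappa_\eff$ vanishes on every wall cocharacter of $X$.
\item[(C)] {\rm (Crepant on inertia)} The torus $\Gamma$ is trivial, and for every $y \in T$ fixing a point of $X^\sst(\theta_+) \cup X^\sst(\theta_-)$, the character $\det X^y = \sum_{j \in I(y)} \mu_j$ vanishes on every wall cocharacter of $X^y$.
\end{enumerate}
Conversely, suppose that $G$ is a torus, $\Gamma$ is trivial, and $\theta_0$ is interior to a common facet of two distinct chambers $\fc_\pm$. If the genus zero potentials agree for all $U$, then {\rm (B)} or {\rm (C)} holds.
\end{theorem}

Condition (C) does not involve the level. For free quotients it reduces to the usual crepancy condition, as used for tori by Coates-Iritani-Jiang \cite{CIJ}.

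\begin{corollary}[Crepant transformations] \label{crepant}
Suppose that $\Gamma$ is trivial, that $G$ acts freely on $X^\sst(\theta_\pm)$, and that $\det X$ lies in the span of $\fc_+ \cap \fc_-$. Then for $\theta_0$ in the relative interior of $\fc_+ \cap \fc_-$, the potentials agree in every genus and at every level.
\end{corollary}

\begin{example}[Grassmannian flops]
Let $G = GL(r) \times \C^\times$, let $L$ be the standard character of $\C^\times$, and let
\[ X = \Hom(\C^n,\C^r) \oplus \big(\Hom(\C^r,\C^n) \otimes L\big) \oplus L . \]
Crossing the wall $\theta_0 = L$ is a compactified Grassmannian flop. A stabilizer $GL(r)$ occurs on the wall, so for $r>1$ the wall-crossing is not simple in the sense of \cite{GW}. Corollary \ref{crepant} applies. In particular it applies to the untwisted virtual structure sheaf.
\end{example}

\begin{example}[The symmetrized theory]
The twist by a square root of the virtual canonical bundle used in \cite{GW} has $\kappa = \frac12 \sum_j \mu_j \otimes \mu_j$. At this level (B) says that
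\[ \sum_{\mu_j(\lambda) > 0} \mu_j(\lambda)^2 = \sum_{\mu_j(\lambda) < 0} \mu_j(\lambda)^2 \]
for all wall cocharacters. If $X$ is self-dual as a representation of $G$, we may take $\theta_0 = 0$. The whole potential is then one rational function, independent of $\theta$.
\end{example}

\begin{example}[Weighted projective spaces]
Let $(\C^\times)^2$ act with the weights $(1,0)$, repeated $n$ times, $(2,1)$ and $(0,1)$. The two quotients are $\P(1^n,2)$ and the blow-up of its coarse space at the singular point. The wall cocharacter $(1,-2)$ has non-zero weights $1,\ldots,1,-2$. For $n = 2$ the resolution is crepant. However (B) fails, and (C) fails at $y = (-1,1)$, so the potentials do not agree at any level. For $n = 4$ the resolution is not crepant, but the symmetrized potentials agree by (B). Thus for orbifolds crepancy is neither sufficient nor necessary.
\end{example}

Sums of the form \eqref{sum}, taken over all regular solutions, were proposed for the twisted indices of three-dimensional gauge theories by Nekrasov-Shatashvili \cite{NS}, Benini-Zaffaroni \cite{BZ} and Closset-Kim \cite{CK}. Bullimore-Ferrari-Kim-Xu \cite{BFKX} explained, for the circle group, that the twisted index contains topological contributions besides those of vortices, and that these are governed by the effective level. The levels for which the physical and geometric rings should coincide are studied by Huq-Kuruvilla-Mihalcea-Sharpe-Zhang \cite{HMSZ}. For Grassmannians a formula of this type was proved by Sinha-Zhang \cite{SZ}; see also \cite{Gr} for level structures. Cohomological analogues are due to Szenes-Vergne \cite{SV} for tori and to Ontani \cite{Ont} for semi-positive free quotients. Gonz\'alez \cite{Gon} derives the relations attached to central cocharacters from the quantum Kirwan map.

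The closest earlier work is that of Teleman-Woodward \cite{TW} and Halpern-Leistner-Herrero \cite{HLH}, on which our proof rests. The first paper computes indices on $\Bun_G(C)$ at positive level, in terms of deformed Verlinde algebras. It also observes that indices on the semistable locus are determined by their values at large level. The second paper stratifies the stack of all maps $C \to X/G$ and computes indices on it. It deduces a recursive formula for the gauged invariants, and asks for a framework relating that formula to the gauged potential. Our argument replaces the recursion by two interpolations. At large level, twisting by a high power of $\theta$ suppresses the unstable maps on one side and the unbounded solutions on the other. We then return to the given level along a rational one-parameter family of twists.

All our results concern linear targets and a fixed domain curve, without bulk insertions. The passage from gauged invariants to stable maps is the subject of \cite{GW} and of Zhang-Zhou \cite{ZZ}, and it is not used here.

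\section{Quasimaps and level structures}

In this section we fix conventions and identify the quasimaps with a semistable locus. We also prove the estimates on unstable maps that are needed later.

\subsection{Chambers}

For $\eta$ in the cone generated by all the $\mu_j$, consider the intersection of the cones $\Cone(I)$ that contain $\eta$. These intersections form the secondary fan, and $\eta$ lies in the relative interior of its own cone \cite[Chapter 14]{CLS}. Let $\tilde\fc$ be the cone of a generic $\theta$. It is strictly convex and has full dimension. Its interior points lie in exactly the same cones $\Cone(I)$ as $\theta$. The chamber of $\theta$ is $\fc = \tilde\fc \cap M^W_\R$. By the Hilbert-Mumford criterion, all rational interior points of $\fc$ have the same $G$-semistable locus. Let
\[ \fo = \kk[[\, q^d : d \in \fc^\vee \cap \pi_1(G) \,]], \]
and let $\fm$ be the ideal generated by the $q^d$ with $d \neq 0$. The ring $\Lambda$ is obtained from $\fo$ by inverting the monomials.

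\begin{lemma} \label{half}
For any point $y$ of $T$ with values in a field containing $\kk$, the weights $\mu_j$ with $j \in I(y)$ lie in an open half-space.
\end{lemma}

\begin{proof}
Otherwise $\sum_{j \in I(y)} n_j \mu_j = 0$ for some integers $n_j \ge 0$, not all zero. Then $\prod a_j^{n_j} = \prod X_j(y)^{n_j} = 1$. This contradicts the assumption on the weights of $T \times \Gamma$.
\end{proof}

\subsection{Gauged maps}

Let $\cM_d$ be the derived stack of maps $C \to X/G$ of degree $d$. Its points are pairs $(P,u)$, where $P$ is a $G$-bundle and $u$ is a section of $P(X)$. Let $\pi$ denote the projection along $C$. The stack $\cM_d$ is quasi-smooth, and is the relative spectrum of $\Sym (R\pi_* P(X))^\vee$ over $\Bun_G^d(C)$. The quasimaps form an open substack $Q_d$. From now on Euler characteristics are taken on the derived stacks, which accounts for the factor $\cO^\vir$.

\begin{definition}[Level structures] \label{leveldef}
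For a representation $V$ of $G$ with weights $\nu$, let
\[ \Ind(V) = R\pi_*\big(P(V) \otimes K_C^{1/2}\big), \quad D(V) = \det \Ind(V)^{-1}, \quad h_V = \sum_\nu \nu \otimes \nu . \]
A \emph{level structure} is a line bundle $\cL$ on $\Bun_G(C)$ with $\cL^p \cong D(V') \otimes D(V'')^{-1}$ for some $p \ge 1$ and some representations $V',V''$. Its \emph{level} is $h = (h_{V'} - h_{V''})/p$.
\end{definition}

At a $T$-bundle of degree $d \in N$, the torus $T$ acts on the fiber of $\cL$ by the character $-h(d)$. In particular $h$ is integral. The level structures of \cite{RZ} are the powers of $D(V)$, up to a twist by a character.

Fix a faithful self-dual representation $V_0$. Put $b = h_{V_0}$ and $|\lambda|^2 = b(\lambda,\lambda)$. A \emph{filtration} $f$ of $(P,u)$ consists of a rational cocharacter $\lambda \neq 0$ and a reduction of $P$ to the parabolic subgroup of $\lambda$, such that $u$ lies in the subbundle with fiber $X^{\lambda \ge 0}$. The reduction has a degree $\deg f \in N_\Q$, which is central in the Levi subgroup. For rational $\delta > 0$ put
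\[ \ell_\delta(f) = b(\lambda,\deg f) - \delta\, \theta(\lambda), \qquad \iota(P,u) = \sup_f \ell_\delta(f)/|\lambda| . \]
Thus $-\ell_\delta(f)$ is the weight of $\lambda$ on $D(V_0) \otimes \theta^\delta$ at the associated graded map. The map $(P,u)$ is \emph{$\delta$-semistable} if $\iota(P,u) \le 0$.

We use the following result of Halpern-Leistner-Herrero \cite[Theorem 1.2]{HLH}. The maximizing filtrations define a $\Theta$-stratification of $\cM_d$. Moreover, each component of the semistable locus has a good moduli space that is proper over $\Spec \C[X]^G$.

Let $\xi(P) \in N_\Q$ be the Harder-Narasimhan type of the bundle $P$, including its central part. Every parabolic reduction satisfies $b(\lambda,\deg f) \le |\lambda| |\xi|$. The canonical reduction has $\lambda = \deg f = \xi$.

\begin{lemma} \label{estimates}
There is a constant $c > 0$ with the following property. For each $d$ and all sufficiently large $\delta$, the $\delta$-semistable locus of $\cM_d$ is $Q_d$, and every unstable point satisfies
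\[ \iota \ge c\,\delta, \qquad |\xi| \le (1 + |\theta|/c)\, \iota . \]
Moreover $Q_d$ is of finite type.
\end{lemma}

\begin{proof}
If $\xi\neq0$, the canonical reduction of $P$ is a filtration of $(P,u)$. Indeed, the quotient bundle with fiber $X/X^{\xi \ge 0}$ is an extension of semistable bundles of negative slope \cite{RR}, so it has no sections. This filtration has $\ell_\delta = |\xi|^2 - \delta\,\theta(\xi)$. Hence at an unstable point
\begin{equation} \label{xibound}
|\xi| \le \iota + \delta |\theta| .
\end{equation}

Suppose that $(P,u)$ is a quasimap, and let $c_1$ be the distance from $\theta$ to the boundary of $\tilde\fc$. For any filtration the space $X^{\lambda \ge 0}$ contains a semistable point. So $\lambda$ is non-negative on $\tilde\fc$, and $\theta(\lambda) \ge c_1 |\lambda|$. Applied to the canonical reduction this gives $|\xi| \le \theta(d)/c_1$, so $Q_d$ is of finite type. For a general filtration it gives $\ell_\delta(f) \le |\lambda|(|\xi| - c_1 \delta)$, which is negative for large $\delta$.

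Suppose that $(P,u)$ is not a quasimap. Then the generic point of $C$ maps to an unstable Kempf-Ness stratum of $X$ \cite{Kir}. Normalize the cocharacter of the stratum by $\theta(\lambda) = -|\lambda|^2$. Up to conjugacy there are finitely many such $\lambda$, and we let $2c$ be the least of their norms. The stratum determines a parabolic reduction at the generic point of $C$, which extends to a filtration $f$.

The associated graded section is generically semistable for the Levi subgroup, with respect to the rational character $\theta + b(\lambda)$. So a power of the corresponding line bundle on $C$ has a non-zero section, and $\theta(d) + b(\lambda,\deg f) \ge 0$. Therefore $\ell_\delta(f) \ge \delta |\lambda|^2 - \theta(d)$. For large $\delta$ this gives $\iota \ge c\,\delta$. The bound on $|\xi|$ now follows from \eqref{xibound}.
\end{proof}

It follows that the cohomology of an equivariant perfect complex on $Q_d$ is a finite $\C[X]^G$-module. Its character is the expansion of an element of $\kk$. If $Q_d$ is non-empty, then every rational interior point of $\fc$ is non-negative on $d$, so $d \in \fc^\vee$. Thus $\tau_g^\theta(U)$ is a well-defined element of $\fo$. We extend $\tau_g^\theta$ linearly to $R(G) \otimes \kk$.

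We need one finiteness property of the Grothendieck group $G_0^\Gamma(Q_d)$ of equivariant coherent sheaves.

\begin{lemma} \label{operators}
Every equivariant vector bundle on $Q_d$ acts on $G_0^\Gamma(Q_d) \otimes_{R(\Gamma)} \kk$ as an operator that is algebraic over $\kk$. If $\Gamma$ is trivial, then a complex linear combination of vector bundles whose character vanishes on all stabilizers acts nilpotently.
\end{lemma}

\begin{proof}
Let $E$ be the bundle and let $\mathcal Y$ be a reduced closed substack of $Q_d/\Gamma$. Let $\Sigma$ be the geometric stabilizer at a generic point of $\mathcal Y$. Quasimaps have finite automorphism groups, so $\Sigma \to \Gamma$ has finite kernel. Hence $\Sigma$ is linearly reductive and $R(\Sigma)$ is finite over $R(\Gamma)$.

Choose a monic polynomial $p$ over $R(\Gamma)$ with $p(E) = 0$ in $R(\Sigma)$, and write $p(E)$ as a difference of two vector bundles. These are isomorphic on the residual gerbe, and so on a non-empty open substack of $\mathcal Y$. By the localization sequence, $p(E)$ maps $G_0(\mathcal Y)$ to classes supported on a smaller closed substack. The first claim follows by Noetherian induction. The second follows in the same way, since the class is a linear combination of integral classes that vanish in $R(\Sigma)$.
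\end{proof}

\section{The Bethe algebra} \label{sec:bethe}

In this section we construct the Frobenius algebra of Theorem \ref{main}, together with a deformation that changes the level.

\subsection{A deformation of the Bethe equations}

Let $A \subset \kk(\sigma)$ be the ring of rational functions that are regular at $\sigma = 0$ and at $\sigma = \infty$. Taylor expansion at $0$ and evaluation at $\infty$ give quotients
\[ A_i = \kk[\sigma]/(\sigma^i) \quad (i \ge 1), \qquad A_\infty = \kk . \]
In this section the \emph{coefficient ring} is any one of $A$, $A_i$, $A_\infty$. It replaces $\kk$ in the definitions of $\fo$ and $\Lambda$.

Let $V = V_0^{\oplus n}$, with weights $\nu$, and put $\phi_\nu = (x^\nu - \sigma)/(1 - \sigma)$. Define
\[ B_d = (-1)^{2\rho(d)} \, x^{\kappa(d)} \prod_j (1 - X_j^{-1})^{\mu_j(d)} \prod_\nu \phi_\nu^{\,\nu(d)}, \qquad d \in N . \]
The \emph{Bethe scheme} $\cS$ is defined over the group ring of $\pi_1(G)$ by the equations $B_d = q^d$. It lies in the open subset of $T$ where all $1 - X_j^{-1}$ and $\phi_\nu$ are invertible. Since $B_{d+d'} = B_d B_{d'}$, it suffices to let $d$ run over a basis. We write $\Jac$ for the Jacobian determinant of the $\log B_d$ with respect to $\log x$, and define $H$ by the first formula in \eqref{handle}.

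Over $A_\infty$ we have $\phi_\nu = 1$, and we recover \eqref{bethe} and \eqref{handle}. Over $A_i$, since $\sum \nu = 0$,
\begin{equation} \label{shifted}
B_d = (-1)^{2\rho(d)} \, x^{\kappa'(d)} \prod_j (1 - X_j^{-1})^{\mu_j(d)} \prod_\nu (1 - \sigma x^{-\nu})^{\nu(d)}, \qquad \kappa' = \kappa + nb .
\end{equation}
So the parameter $\sigma$ interpolates between the levels $h + nb$ and $h$.

We shall often take valuations in the equations. Let $x$ solve \eqref{bethe} over a field with a real valuation $v$ that is trivial on $\kk$. Write $v(q^d) = \eta(d)$, $v(x^m) = m(\lambda)$ and $s_j = v(1 - X_j^{-1})$. Then $s_j = -\max(0,\mu_j(\lambda))$ for $j \notin I_\lambda$, and $s_j \ge 0$ for $j \in I_\lambda$. Hence
\begin{equation} \label{trop}
\eta = \partial\kappa_\eff(\lambda) + \sum_{j \in I_\lambda} s_j \mu_j, \qquad \eta(\lambda) = \kappa_\eff(\lambda) .
\end{equation}
The same holds over $A_i$, with $\kappa'$ in place of $\kappa$.

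\subsection{Residues}

Let $\Omega$ be a Noetherian algebra over the base ring of $\cS$. A \emph{finite piece} over $\Omega$ is a $W$-stable open and closed subscheme $\cZ \subset \cS_\Omega$ that is finite over $\Omega$.

\begin{lemma} \label{frob}
A finite piece $\cZ$ determines a commutative Frobenius algebra $(\cA(\cZ),\int)$, which is a quotient of $R(G) \otimes \Omega$ and is finite projective over $\Omega$. Define its handle element $e$ by $\int ae = \operatorname{Tr}_{\cA(\cZ)/\Omega}(a)$, and put
\[ \langle U \rangle_{g,\cZ} = \int U e^g \in \Omega . \]
This quantity commutes with base change and is additive in $\cZ$. Suppose that $\Omega$ is Artin local with algebraically closed residue field, and that $\cZ$ is \'etale. Then $\langle U \rangle_{g,\cZ} = \sum U(x) H(x)^{g-1}$, summed over the Weyl orbits of points of $\cZ(\Omega)$ with regular reduction.
\end{lemma}

\begin{proof}
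Let $\cB = \cO(\cZ)$. Choose a basis $d_1,\ldots,d_r$ of $N$, with dual coordinates $x_1,\ldots,x_r$, and put $f_i = q^{-d_i} B_{d_i} - 1$. The finite scheme $\cZ$ is locally cut out by these $r$ equations in a smooth scheme of relative dimension $r$. It is therefore a flat relative complete intersection. The residue symbol \cite[III.9]{Har}
\[ \res(a) = \Res \begin{bmatrix} a \; d\log x_1 \wedge \cdots \wedge d\log x_r \\ f_1, \ldots, f_r \end{bmatrix}, \qquad a \in \cB, \]
commutes with base change, and $\res(aa')$ is a perfect pairing on $\cB$. A change of basis of $N$ multiplies the volume form and the generator $f_1 \wedge \cdots \wedge f_r$ of the determinant of the conormal module by the same sign. So $\res$ is independent of the basis, and hence is $W$-invariant.

Since $\pi_1(G)$ is free, there is a character $\rho' \in M$ equal to $1$ on every simple coroot. The anti-invariant elements of $\Omega[T]$ are the multiples of
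\[ \Delta = x^{\rho'} \prod_{\alpha > 0} (1 - x^{-\alpha}) \]
by invariant elements. The immersion $\cZ \to T_\Omega$ is proper, so $\Omega[T] \to \cB$ is surjective. By averaging, $\cB^W$ is a quotient of $R(G) \otimes \Omega$, and the anti-invariant part of $\cB$ is $\Delta \cB^W$. Define
\[ \cA(\cZ) = \cB^W / \operatorname{Ann}(\Delta), \qquad \int a = \frac{1}{|W|} \res\Big( a \, \frac{\prod_\alpha (1 - x^\alpha)}{\prod_j (1 - X_j^{-1})} \Big). \]
Multiplication by $\Delta$ identifies $\cA(\cZ)$ with the anti-invariant summand of $\cB$. This summand is projective, commutes with base change, and carries a perfect residue pairing. The fraction above is $\Delta^2$ times an invariant unit. So $\int$ is a Frobenius trace.

In the \'etale case, $\res(a) = \sum_x a(x)/\Jac(x)$. A point with non-regular reduction is fixed by a reflection and does not contribute. A point with regular reduction has trivial stabilizer, by Steinberg's theorem for groups with simply connected derived group \cite{St}. Hence $\cA(\cZ)$ is the ring of functions on the set of regular orbits, with $\int a = \sum a(x)/H(x)$ and $e = H$.
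\end{proof}

\subsection{Bounded solutions}

\begin{proposition} \label{bounded}
There is a finite $\fo$-algebra $\cB^+$, with a $W$-equivariant map from $\fo[T]$, such that $\cS_\theta = \Spec(\cB^+ \otimes_\fo \Lambda)$ is a finite piece over $\Lambda$. It is compatible with the maps $A \to A_i$ and $A \to A_\infty$.

Let the coefficient ring be $A_i$ or $A_\infty$. Let $\Lambda \to K$ be a map to a field with a valuation $v$, of any rank, that is non-negative on $\fo$ and positive on $\fm$. Then the $K$-points of $\cS_\theta$ are exactly the solutions with $v(x^m) = 0$ for all $m \in M$.
\end{proposition}

\begin{proof}
Write $B_d = B_d^+/B_d^-$ with $B_d^- = \prod_{\mu_j(d) < 0} (1 - X_j^{-1})^{-\mu_j(d)}$. Let
\[ \cR = \fo[T][\phi_\nu^{-1}] \big/ \big( B_d^+ - q^d B_d^- \big), \]
where $d$ ranges over the elements of $N$ whose class lies in $\fc^\vee$. These elements generate $N$. So inverting the $q^d$ and the $1 - X_j^{-1}$ in $\cR$ gives the ring of functions on $\cS_\Lambda$.

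Let $\mathfrak a \subset \kk[T]$ be generated by the products $\prod_{\mu_j(d) > 0} (1 - X_j^{-1})^{\mu_j(d)}$, for $d$ with non-zero class in $\fc^\vee$. These products vanish in $\cR/\fm\cR$. We claim that
\begin{equation} \label{zeros}
\theta \in \Cone(I(y)) \quad \text{for every zero $y$ of $\mathfrak a$} .
\end{equation}
Otherwise $\Cone(I(y))$ misses the interior of $\tilde\fc$. Then some $d \neq 0$ is non-negative on $\tilde\fc$ and non-positive on $\Cone(I(y))$. It satisfies $\theta(d) > 0$, and the corresponding product does not vanish at $y$. This proves the claim.

By genericity each such $I(y)$ spans, so $\kk[T]/\mathfrak a$ is finite-dimensional. Each $\phi_\nu$ is a unit in $A \otimes \kk[T]/\mathfrak a$, because its norm is non-zero at $\sigma = 0$ and at $\sigma = \infty$. Hence $\cR/\fm\cR$ is finite over the coefficient ring. Let $\cB^+$ be the $\fm$-adic completion of $\cR$. By the complete Nakayama lemma, $\cB^+$ is finite over $\fo$ and $\cR \to \cB^+$ is surjective. This map is also flat, so
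\[ \cR = \cB^+ \times \cR', \qquad \fm \cR' = \cR' . \]

Next we check that each $1 - X_j^{-1}$ is a unit in $\cB^+ \otimes \Lambda$. Let $\mathfrak p$ be a prime of $\cB^+$ containing $1 - X_j^{-1}$. Choose a maximal ideal containing $\mathfrak p$. It contains $\fm$, so it lies over a zero $y$ of $\mathfrak a$, and $j \in I(y)$. By Lemma \ref{half} some $d \in N$ is positive on all the weights indexed by $I(y)$. By \eqref{zeros} the class of $d$ lies in $\fc^\vee$. Now $B_d^+ \in \mathfrak p$ and $B_d^- \notin \mathfrak p$, so $q^d \in \mathfrak p$. Thus $\mathfrak p$ does not survive in $\cB^+ \otimes \Lambda$. It follows that $\cS_\theta$ is a finite piece. The construction commutes with quotients of the coefficient ring.

Finally, at a $K$-point of $\cS_\theta$ both $x^m$ and $x^{-m}$ are integral over $\fo$, so $v(x^m) = 0$. Conversely, a solution with all $v(x^m) = 0$ defines a map from $\cR$ to the valuation ring. This map sends $\fm$ into the maximal ideal, so it factors through $\cB^+$ and not through $\cR'$.
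\end{proof}

\begin{definition}[Bethe algebra]
The algebra of Theorem \ref{main} is $\cA = \cA(\cS_\theta)$, formed with the coefficient ring $A_\infty = \kk$.
\end{definition}

Call a sequence $(c_l)_{l \ge 0}$ in a $\kk$-vector space \emph{recurrent} if it satisfies a linear recurrence over $\kk$ whose characteristic roots are non-zero. Differences of recurrent sequences are recurrent. A recurrent sequence that vanishes for large $l$ vanishes identically.

\begin{lemma} \label{recurrent}
Let the coefficient ring be $A_i$ or $A_\infty$. Let $\mathcal C$ be a $W$-stable direct factor of $\cB^+$, with finite piece $\cZ$. For $U,U' \in R(G) \otimes \kk$ let $c_l$ be the coefficient of $q^d$ in $\langle U (U')^l \rangle_{g,\cZ}$. If $U'$ is a unit in $\mathcal C$, then $(c_l)$ is recurrent. If $U'$ is nilpotent in $\mathcal C/\fm\mathcal C$, then $c_l = 0$ for large $l$.
\end{lemma}

\begin{proof}
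The map $\langle\,\cdot\,\rangle_{g,\cZ} : \mathcal C^W \to \Lambda$ is $\fo$-linear on a finite module. So its image lies in $q^{d_0} \fo$ for some $d_0$. Hence the coefficient of $q^d$ factors through $\mathcal C^W/\fm^p \mathcal C^W$ for large $p$. This algebra is finite-dimensional over $\kk$, and in the two cases $U'$ is respectively invertible or nilpotent in it.
\end{proof}

\section{The large level limit}

In this section we compute the index on the stack of all gauged maps at large level, and compare it with the index on the stack of quasimaps. The geometric counterpart of the factors $\phi_\nu$ is the class
\[ \cT_\sigma = D(V) \otimes \Sym_\sigma\big(\Ind(V)^\vee\big), \qquad \Sym_\sigma = \sum_{p \ge 0} \sigma^p \Sym^p . \]

\subsection{The index on the stack of all maps}

We recall the index formula of Teleman-Woodward \cite[Theorem 2.15]{TW}. Let $\cL'$ be a level structure whose shifted level $\kappa'$ is positive definite. Let $V_a$ be finitely many irreducible representations and let $t_a$ be formal variables. Then
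\begin{multline} \label{TW}
\sum_d \chi\Big( \Bun_G^d(C), \, \cL' \otimes \bigotimes_a \Sym_{t_a}\big(\Ind(V_a)^\vee\big) \otimes U \Big) \\
= \sum_y U(y) \Big( \frac{\Jac(y)}{\prod_\alpha (1 - y^\alpha)} \Big)^{g-1} .
\end{multline}
The sum is over the Weyl orbits of those $y \in T(\C[[t_a]])$ with regular reduction that solve
\begin{equation} \label{TWeq}
(-1)^{2\rho(d)} \, y^{\kappa'(d)} \prod_a \prod_{\mu \in \operatorname{wt}(V_a)} (1 - t_a y^{-\mu})^{\mu(d)} = 1, \qquad d \in N,
\end{equation}
and $\Jac$ is the logarithmic Jacobian of this system.

In \cite{TW} the formula is stated for exponentials of index classes, and the form called $h'$ there is $-\kappa'$. To obtain \eqref{TW}, write $\Sym_t = \exp \sum_p t^p \psi^p/p$ in terms of Adams operations. Then use the identities $\Ind(V)^\vee = -\Ind(V^\vee)$ and $\psi^p \Ind(V) = \Ind(\psi^p V)/p$ in rational topological K-theory. See also \cite{HLV} and \cite[Theorem 1.5]{HLH}.

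\begin{proposition} \label{stack}
Suppose that $\kappa' - \sum_j \mu_j \otimes \mu_j$ is positive definite, where $\kappa' = \kappa + nb$. With coefficient ring $A_i$, the scheme $\cS$ is finite over $A_i[\pi_1(G)]$ and generically \'etale, and
\[ \sum_d q^d \, \chi\big(\cM_d, \cL \otimes \cT_\sigma \otimes U\big) = \langle U \rangle_{g,\cS} \mod \sigma^i . \]
\end{proposition}

\begin{proof}
Since $\cS$ is affine, finiteness will follow from the valuative criterion of properness. Consider a solution over a discretely valued field with $v(q^d) = 0$ for all $d$. By \eqref{trop} we have $\kappa'_\eff(\lambda) = 0$, so $\lambda = 0$. Then $\sum_j s_j \mu_j = 0$ with $s_j \ge 0$. Lemma \ref{half}, applied to the reduction of $x$, shows that all $s_j$ vanish. So the solution extends over the valuation ring.

Next we introduce the Novikov variables into \eqref{TW}. Let $Z$ be the connected center of $G$. By averaging over $W$, choose a cocharacter $\gamma$ of $Z \times \Gamma$ with positive weights on $X$. Let
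\[ K = \overline{\C(Z \times \Gamma)}((t)), \]
and let $(z,w) \in (Z \times \Gamma)(K)$ be the generic point multiplied by $\gamma(t)^{-1}$. The map $d \mapsto \kappa'(d)|_Z$ is well defined and injective on $\pi_1(G)$. So evaluation at $w$, together with $q^d \mapsto z^{\kappa'(d)}$, embeds $\kk(q)$ in $K$.

In \eqref{TW} take $\cL' = \cL \otimes D(V)$, and let the $V_a$ be the irreducible summands of $X$ and of $V$. Let $\epsilon_a$ be the scalar by which $(z,w)$ acts on $V_a$. Substitute $t_a = \epsilon_a^{-1}$ for the summands of $X$, and $t_a = \sigma \epsilon_a^{-1}$ for those of $V$. The former have positive valuation and the latter are nilpotent, so the substitution converges in $K[\sigma]/(\sigma^i)$. Put $x = zy$, and replace $U(y)$ by $U(x) \prod_j (1 - X_j(x)^{-1})^{g-1}$. Then \eqref{TWeq} becomes $B_d(x) = q^d$, by \eqref{shifted}. The right side of \eqref{TW} becomes $\sum U(x) H(x)^{g-1}$.

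On the left side we use $R\pi_* P(X) = \Ind(X) + (1-g) X$ in topological K-theory. It shows that the factors coming from $X$ combine to give $\Sym (R\pi_* P(X))^\vee$. On $\Bun_G^d(C)$ the group $Z$ acts on $\cL'$ by the character $-\kappa'(d)$. So a term of the remaining factors contributes only if it has central character $\kappa'(d)$. The substitution multiplies such a term by $z^{\kappa'(d)} = q^d$ and by its $\Gamma$-character. The left side is therefore $\sum_d q^d \chi(\cM_d, \cL \otimes \cT_\sigma \otimes U)$.

It remains to see that the formal solutions account for all of $\cS$. Let $x = zy$ be a solution over $\overline K$ with $\sigma = 0$, and write $v(y^m) = m(\lambda)$. Then $\kappa'(\lambda) + \sum_j s_j \mu_j = 0$, where $s_j$ has the form $v(1 - t_a y^{-\mu_j})$ with $v(t_a) > 0$. We have $s_j = 0$ if $\mu_j(\lambda) \le 0$, and $s_j \ge -\mu_j(\lambda)$ otherwise. Pairing with $\lambda$ gives
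\[ 0 \ge \kappa'(\lambda,\lambda) - \sum_j \mu_j(\lambda)^2 , \]
so $\lambda = 0$. Thus $y$ reduces to a solution of $(-1)^{2\rho(d)} y^{\kappa'(d)} = 1$, and these are simple. By Hensel's lemma $y$ is one of the formal solutions, and $\cS$ is \'etale there.

Lemma \ref{frob} now identifies the right side with $\langle U \rangle_{g,\cS}$, which is a Laurent polynomial in $q$. Distinct degrees $d$ give distinct characters of $Z$, so the equality holds for each coefficient of $q^d$.
\end{proof}

\subsection{Quantization commutes with reduction}

For a fixed stability parameter, \cite[Theorem 1.5]{HLH} identifies the cohomology on $\cM_d$ with that on the semistable locus once the level is large. We need the level to be chosen independently of the degree and of the insertions.

\begin{proposition} \label{qr}
There is an integer $n_0$ such that the following holds for $n \ge n_0$. For every degree $d$, every representation $U$, every $p \ge 0$ and all sufficiently large $l$, the complex
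\[ \cF = \cL \otimes D(V) \otimes \Sym^p\big(\Ind(V)^\vee\big) \otimes U \otimes \theta^l \]
satisfies $\chi(\cM_d,\cF) = \chi(Q_d,\cF)$.
\end{proposition}

\begin{proof}
Use the $\Theta$-stratification with $\delta = l/n$. For large $l$ its semistable locus is $Q_d$, by Lemma \ref{estimates}. Consider an unstable stratum. Let $\mathbb L^\pm$ be the parts of positive and negative weight in the restriction of the cotangent complex of $\cM_d$ to its center.

By the virtual non-abelian localization theorem of Halpern-Leistner \cite[Section 5]{HL}, \cite{HLD}, in the form used in \cite{HLH}, the local cohomology of $\cF$ along the stratum has a filtration whose associated graded is the cohomology on the center of
\[ \cF \otimes \Sym\big(\mathbb L^- \oplus (\mathbb L^+)^\vee\big) \otimes \det(\mathbb L^+)^{-1}[-\operatorname{rank} \mathbb L^+] . \]
The symmetric algebra has non-positive weights, and only weight zero contributes to cohomology. So it suffices to show that $\cF \otimes \det(\mathbb L^+)^{-1}$ has only negative weights on every center.

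Let $(P,u)$ be a point of a center, and scale its cocharacter so that $|\lambda| = 1$. The weight of $D(V) \otimes \theta^l$ is $-n\iota$, where $\iota = \iota(P,u)$. The weights of $\Sym^p(\Ind(V)^\vee) \otimes U$ are bounded in terms of $p$ and $U$.

For any representation $V'$, each $\lambda$-weight subbundle of $P(V')$ is a direct summand. The Harder-Narasimhan slopes of $P(V')$ are the values of the weights of $V'$ on $\xi = \xi(P)$. So the degree of each weight subbundle is bounded by a constant times $|\xi|$. We apply this to $X$, to the adjoint representation, and to the representations defining $\cL$. By Riemann-Roch, the weight of $\cL \otimes \det(\mathbb L^+)^{-1}$ is at most $C_1(1 + |\xi|)$, where $C_1$ is independent of $n,d,p,U,l$ and of the stratum.

By Lemma \ref{estimates}, all weights of $\cF \otimes \det(\mathbb L^+)^{-1}$ are therefore at most
\[ -\big( n - C_1 (1 + |\theta|/c) \big)\, \iota + C_2 , \]
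with $C_2$ independent of $l$ and of the stratum. Take $n_0 \ge C_1(1 + |\theta|/c) + 1$. Since $\iota \ge c\,l/n$, the bound is negative on all strata once $l$ is large.
\end{proof}

\section{The formula at arbitrary level}

In this section we remove first the twist by $\theta^l$ and then the twist by $\cT_\sigma$.

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{bounded} and Lemma \ref{frob} give all the assertions except the identity $\tau_g^\theta(U) = \langle U \rangle_{g,\cS_\theta}$. Fix $n$ so large that Propositions \ref{stack} and \ref{qr} apply. Fix $d$, and write $[q^d]$ for the coefficient of $q^d$.

First take the coefficient ring $A_i$. The finite scheme $\cS_\Lambda$ is the disjoint union of $\cS_\theta$ and another finite piece $\cS'$. By Proposition \ref{bounded}, a $\overline K_\theta$-point of $\cS'$ has valuation $\lambda \neq 0$. By \eqref{trop},
\[ v(x^\theta) = \theta(\lambda) = \kappa'_\eff(\lambda) > 0 . \]
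So the powers of $x^\theta$ tend to zero in the finite-dimensional $K_\theta$-algebra obtained from $\cO(\cS')$. Hence $[q^d] \langle U \theta^l \rangle_{g,\cS'} = 0$ for large $l$. Combined with Propositions \ref{stack} and \ref{qr}, this gives
\begin{equation} \label{twisted}
\chi\big(Q_d, \cL \otimes \cT_\sigma \otimes U \otimes \theta^l\big) = [q^d] \langle U \theta^l \rangle_{g,\cS_\theta} \mod \sigma^i
\end{equation}
for large $l$. The left side is recurrent in $l$ by Lemma \ref{operators}, since $\theta$ is a line bundle. The right side is recurrent by Lemma \ref{recurrent}. So \eqref{twisted} holds for $l = 0$, and for every $i$.

Now take the coefficient ring $A$, and let $f = [q^d] \langle U \rangle_{g,\cS_\theta} \in A$. By base change, the Taylor series of $f$ at $\sigma = 0$ is $\chi(Q_d, \cL \otimes \cT_\sigma \otimes U)$, while $f(\infty) = [q^d] \int_\cA U e^g$.

Since $Q_d$ is of finite type, $\Ind(V)$ is represented on it by a complex $E_0 \to E_1$ of vector bundles. They have the same rank $s$, because $V$ is self-dual. Then
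\[ \cT_\sigma = \frac{p_1(\sigma)}{p_0(\sigma)}, \qquad p_a(\sigma) = \sum_{j=0}^s (-\sigma)^{s-j} \, {\textstyle\bigwedge^j} E_a \quad (a = 0,1). \]
By Lemma \ref{operators}, the exterior powers generate a finite-dimensional commutative $\kk$-algebra $\mathcal E$ of operators on $G_0^\Gamma(Q_d) \otimes \kk$. The polynomials $p_0,p_1$ have invertible constant terms and the same leading term $(-\sigma)^s$. So $\cT_\sigma$ is the Taylor series of an element of $A \otimes \mathcal E$ whose value at $\infty$ is $1$. An element of $A$ is determined by its Taylor series. Therefore $f(\infty) = \chi(Q_d,\cL \otimes U)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (1) holds because $R(G) \otimes \Lambda \to \cA$ is surjective and the pairing on $\cA$ is perfect.

The bounded solutions are isolated points of a scheme defined over $\kk(q)$. So $\cS_\theta \otimes \overline K_\theta$ comes from a finite piece over the algebraic closure of $\kk(q)$, and (2) follows by base change.

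Under the hypothesis of (3), equation \eqref{trop} shows that every solution is bounded. The finite piece is then all of $\cS \otimes \kk(q)$, which is defined over $\kk(q)$.

Part (4) follows from Proposition \ref{stack} with $n = 0$ and $i=1$, and from the last paragraph of the proof of Lemma \ref{frob}.
\end{proof}

\section{Balanced and crepant wall-crossing}

In this section we prove Theorem \ref{wall}. By Theorem \ref{main}, the direct part amounts to showing that the two polarizations select the same solutions of the Bethe equations. The coefficient ring is now $\kk$.

\subsection{Expansions near the wall}

Let $F_0 = \kk(q^d : \theta_0(d) = 0)$, and let $F_\pm$ be its completion for the valuation defined by $\theta_\pm$. The completion of $\kk(q)$ for $\theta_0$ is $K_0 = F_0((\varpi))$, where $\varpi$ is a monomial. Put $K_\pm = F_\pm((\varpi))$. If $\theta_0 = 0$, the variable $\varpi$ is omitted. The field $K_\pm$ contains both $K_0$ and the Novikov ring of $\theta_\pm$. The potentials agree exactly when they are the images of one element of $K_0$.

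The field $K_\pm$ has a valuation $w$, with values in the lexicographically ordered group $\Z^2$, such that
\[ w(q^d) = (\theta_0(d),\theta_\pm(d)) . \]
Extend $w$ to $\overline K_\pm$, and let $v_0$ be its first component. The restriction of $v_0$ to $\overline K_0$ is the unique extension of the valuation of $K_0$. By Proposition \ref{bounded}, the $\overline K_\pm$-points of $\cS_{\theta_\pm}$ are the solutions with $w(x) = 0$.

Both cases of the theorem rest on the following observation.

\begin{lemma} \label{generic}
Suppose that $\theta_0 = \sum_{j \in I} s_j \mu_j$ with all $s_j > 0$, and let $I' \supset I$. If $\theta_+$ or $\theta_-$ lies in $\Cone(I') + \operatorname{span}(\mu_j : j \in I)$, then $I'$ spans.
\end{lemma}

\begin{proof}
For small $\epsilon > 0$ the vector $\theta_0 + \epsilon \theta_\pm$ lies in $\Cone(I')$. It is also an interior point of $\tilde\fc_\pm$.
\end{proof}

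\subsection{The balanced case}

\begin{proof}[Proof of Theorem \ref{wall} under {\rm (B)}]
We claim that a solution over $\overline K_\pm$ with $v_0(x) = 0$ has $w(x) = 0$. Write $w(x) = (0,\lambda)$ and $w(1 - X_j^{-1}) = (s_j,s_j')$. Then all $s_j \ge 0$. Let $I = \{ j : s_j > 0 \}$. For $j \in I$ we have $w(X_j) = 0$, so $I \subset I_\lambda$. Taking valuations in \eqref{bethe}, as in \eqref{trop}, gives
\[ \theta_0 = \sum_{j \in I} s_j \mu_j, \qquad \theta_\pm = \partial\kappa_\eff(\lambda) + \sum_{j \in I_\lambda} s_j' \mu_j , \]
where $s_j' \ge 0$ for $j \in I_\lambda \setminus I$.

Every vector annihilated by all $\mu_j$ with $j \in I$ is a wall cocharacter. So $\kappa_\eff$ vanishes on this subspace, which contains $\lambda$. Differentiating along the subspace shows that $\partial\kappa_\eff(\lambda)$ lies in the span of the $\mu_j$ with $j \in I$. By Lemma \ref{generic} the set $I_\lambda$ spans. Hence $\lambda = 0$, which proves the claim.

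The points of $\cS_{\theta_\pm}$ are isolated in the Bethe scheme, so they are defined over $\overline K_0$. By the claim they form the set
\[ \{ x \in \cS(\overline K_0) : v_0(x) = 0 \} . \]
This set does not depend on the sign, and it is stable under $W$ and under the Galois group of $K_0$. It therefore defines a finite piece $\cZ$ over $K_0$, with $\cZ \otimes K_\pm = \cS_{\theta_\pm} \otimes K_\pm$. By Theorem \ref{main}, both potentials are images of $\langle U \rangle_{g,\cZ} \in K_0$.
\end{proof}

\subsection{The crepant case}

For the rest of the paper $\Gamma$ is trivial. Let $Y \subset T(\C)$ be the set of elements that fix a point of $X^\sst(\theta_+) \cup X^\sst(\theta_-)$. For $y \in Y$ the set $I(y)$ spans, so $Y$ is finite. It is also $W$-stable.

The algebra $\cB^+$ is a product of local rings, indexed by the points $y \in T(\C)$ to which the solutions reduce. We split $\cS_{\theta_\pm} = \cS^Y_\pm \sqcup \cS''_\pm$ according to whether $y \in Y$. The second piece may be non-empty, because $T$ has a larger semistable locus than $G$.

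\begin{lemma} \label{spurious}
We have $\langle U \rangle_{g,\cS''_\pm} = 0$ for all $g$ and $U$.
\end{lemma}

\begin{proof}
Choose $U' \in R(G) \otimes \C$ equal to $0$ on $Y$ and to $1$ at the remaining reductions. An automorphism of a quasimap has finite order, and its conjugacy class in $G$ is constant along $C$. At a general point of $C$ it fixes a semistable vector, so this class meets $Y$. By Lemma \ref{operators}, $[q^d] \tau_g^{\theta_\pm}(U (U')^l) = 0$ for large $l$.

By Lemma \ref{recurrent}, the contribution of $\cS^Y_\pm$ to this coefficient also vanishes for large $l$. By Theorem \ref{main}, so does the contribution of $\cS''_\pm$. The latter is recurrent, again by Lemma \ref{recurrent}. Hence it vanishes for $l = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wall} under {\rm (C)}]
Let $x$ be a solution over $\overline K_\pm$ and let $y \in Y$. We claim that $x$ reduces to $y$ for $w$ if and only if it reduces to $y$ for $v_0$. Granting this, the solutions that reduce into $Y$ for $v_0$ form a finite piece over $K_0$, as in the balanced case. Its base changes are those of $\cS^Y_\pm$. The result then follows from Theorem \ref{main} and Lemma \ref{spurious}.

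One direction of the claim is clear. For the other, suppose that $x$ reduces to $y$ for $w$, and put
\[ \omega(m) = w\big(1 - (x/y)^m\big) > 0, \qquad m \in M . \]
We have $\omega(m + m') \ge \min(\omega(m),\omega(m'))$. Since the residue characteristic is zero, we also have $\omega(pm) = \omega(m)$ for integers $p \neq 0$. So the sets $\{\omega \ge u\}$ and $\{\omega > u\}$ are saturated subgroups of $M$, for any $u$.

For $j \in I(y)$ write $\omega(\mu_j) = (s_j,s_j')$, and let $u$ be the least of these values. As $I(y)$ spans, $\omega \ge u$ on all of $M$. It suffices to show that the first component of $u$ is positive.

Suppose instead that $u = (0,a)$. Let $I = \{ j \in I(y) : s_j > 0 \}$ and $I' = \{ j \in I(y) : \omega(\mu_j) > u \}$. Then $I \subset I'$. The set $I'$ does not span, since $\{\omega > u\}$ is a proper saturated subgroup. Taking valuations in \eqref{bethe} gives
\[ \theta_0 = \sum_{j \in I} s_j \mu_j, \qquad \theta_\pm = a \sum_{j \in I(y)} \mu_j + \sum_{j \in I'} (s_j' - a) \mu_j , \]
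where $s_j' > a$ for $j \in I' \setminus I$. Every vector annihilated by all $\mu_j$ with $j \in I$ is a wall cocharacter of $X^y$. So by (C), the character $\sum_{j \in I(y)} \mu_j$ lies in the span of these $\mu_j$. Lemma \ref{generic} now shows that $I'$ spans, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crepant}]
Here $Y \subset \{1\}$. Let $\lambda$ be a wall cocharacter. Then $\Cone(I_\lambda)$ contains the cone of $\theta_0$ in the secondary fan. That cone is a face of $\tilde\fc_+$ containing a relative interior point of $\fc_+ \cap \fc_-$, so it contains all of $\fc_+ \cap \fc_-$. Hence $\det X$ vanishes on $\lambda$, and (C) holds.
\end{proof}

\subsection{The converse for tori}

\begin{proof}[Proof of the last assertion of Theorem \ref{wall}]
Let $\lambda \in N$ be the primitive normal to the common facet, with $\theta_+(\lambda) > 0$. As in the previous proof, any $\Cone(I)$ containing $\theta_0$ contains the facet. So every wall cocharacter is a multiple of $\lambda$.

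Suppose that the genus zero potentials agree and that (C) fails at $y$. We prove (B). Let $B_\lambda$ be the left side of \eqref{bethe} for $d = \lambda$, and consider the rational function
\[ \beta(z) = B_\lambda\big(y\,\lambda(z)\big) . \]
Its order at $z = 1$ is $\sum_{j \in I(y)} \mu_j(\lambda)$, which is non-zero. Its orders at $0$ and $\infty$ are $\kappa_\eff(\lambda)$ and $-\kappa_\eff(-\lambda)$. We must show that these two orders vanish.

By Carath\'eodory's theorem there is a subset $J \subset I_\lambda \cap I(y)$, indexing a basis of $\lambda^\perp$, such that $\theta_0$ is in the relative interior of $\Cone(J)$. Let $T_J$ be the common kernel of the $\mu_j$ with $j \in J$. One of its components is $y\,\lambda(\C^\times)$. Given $u \in \C[z^{\pm1}]$, choose $\tilde u \in \C[T]$ that restricts to $u$ on this component and to zero on the others. Put
\[ U = \tilde u \prod_{j \notin J} (1 - X_j^{-1}) . \]

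For $C = \P^1$ and $d = m\lambda$, the two stacks of quasimaps are the quotients of $\bigoplus_j H^0(\cO(\mu_j(d))) \otimes X_j$ for $\theta_\pm$. Their virtual structure sheaves are $\prod_j (1 - X_j^{-1})^{h^1(\cO(\mu_j(d)))}$, and $\cL = x^{-\kappa(d)}$. Let $c_m$ be the difference of the coefficients of $q^{m\lambda}$ in $\tau_0^{\theta_\pm}(U)$.

We compute $c_m$ by the Kalkman-Metzler formula \cite[Section 6]{GW}, or equivalently by applying \cite[Theorem 5.1]{HL} on each side of the wall. It expresses $c_m$ as an Euler characteristic on $(X^\lambda)^\sst(\theta_0)/T$. The class to be integrated is the difference of the expansions, in the directions $\pm\lambda$, of
\[ \tilde u \, B_\lambda^{-m} \prod_{j \in I_\lambda \setminus J} (1 - X_j^{-1}) . \]
The last product is the class of the structure sheaf of the closed substack $BT_J$. So up to a non-zero constant, which we omit,
\[ c_m = \sum_{\zeta \in \C^\times} \Res_{z = \zeta} \; u(z)\, \beta(z)^{-m} \frac{dz}{z} . \]
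Write $t = q^\lambda$. Summing geometric series on small circles around the zeros and the poles of $\beta$ in $\C^\times$ gives
\[ \sum_{m \ge 1} c_m t^m = f_+, \qquad \sum_{m \le 0} c_m t^m = -f_-, \qquad f_\pm = \sum_{z \in R_\pm} \frac{t\,u(z)}{z \beta'(z)} . \]
Here $R_+$ is the set of roots of $\beta(z) = t$ that have a limit in $\C^\times$ as $t \to 0$, and $R_-$ is the corresponding set for $t \to \infty$.

The degrees in $\fc_\pm^\vee$ with $\theta_0(d) = 0$ are multiples of $\lambda$. Since the potentials agree, $\sum_m c_m t^m$ is annihilated by a non-zero Laurent polynomial in $q$. Separating the cosets of $\Z\lambda$, we may take it to be a polynomial in $t$. Hence $f_+$ and $f_-$ are expansions of the same rational function of $t$, for every $u$.

The roots of $\beta(z) = t$ are distinct and are conjugate over $\C(t)$. Evaluations at distinct roots are linearly independent functions of $u$. It follows that $R_+ = R_-$ and that this set is Galois stable. It is non-empty, because $\beta$ has a zero or a pole at $1$. So it consists of all the roots. Therefore $\beta$ has neither a zero nor a pole at $0$ or at $\infty$, which is (B).
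\end{proof}

\end{document}
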